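# Sharp uniqueness conditions and global solutions for a particle-fluid coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Aguillon's model of a point particle interacting with an inviscid gas through a drag force. When the particle has constant velocity, we solve the Riemann problem for every continuous drag and for a class of pressure laws containing $\rho^\gamma$ for all $\gamma\ge1$. We give necessary and sufficient conditions on the drag for uniqueness. For the isothermal gas and the linear drag, we also prove that the fully coupled Cauchy problem has a global entropy solution for arbitrary bounded data.

## 1 Introduction

We consider a one-dimensional gas with density $\rho$, velocity $u$ and pressure $p(\rho)$, and a point particle of mass $m$ located at $h(t)$. The gas can flow through the particle. We denote by $w=u-h'$ its relative velocity and by $\alpha=\rho w$ its relative mass flux. The model is

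$$
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2+p(\rho))=-D(\rho,\alpha)\,\delta_{h(t)},\\
mh''=D(\rho,\alpha)|_{x=h(t)},\qquad h(0)=0,\quad h'(0)=v_0 .
\end{cases}\tag{1.1}
$$

It was introduced by Aguillon [1], who gave a meaning to the source term through a set of admissible pairs of traces, called the germ. Her main result [1, Theorem 3.1] concerns the isothermal law $p=c^2\rho$ and a particle with prescribed constant velocity. It states that the Riemann problem has a unique self-similar solution if $D$ is $C^1$ and increasing in $\alpha$, and $|D|$ is decreasing in $\rho$. She also exhibited a drag with three solutions, and suggested an extension to $p=\rho^\gamma$ for $1<\gamma\le3$.

When the gas is replaced by the Burgers equation, the coupled problem is well understood [5, 14]. For the Euler equations, a different coupling was solved in [6] for small subsonic data, locally in time. Resonant Riemann problems are studied near a sonic state in [11, 13], and for other singular sources in [20]. A numerical method for the interface conditions of [1] is given in [2]. We know of no necessary and sufficient condition for uniqueness in this model, and of no existence result for the coupled Cauchy problem (1.1) with large data.

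The paper is organized as follows. Section 2 recalls the definitions. Section 3 treats the Riemann problem. Theorem 3.1 shows that existence requires no monotonicity of $D$, and characterizes the drags for which uniqueness holds. Corollary 3.2 turns this characterization into two explicit inequalities. In Section 4 the particle moves freely, and Theorem 4.1 gives a global entropy solution for arbitrary bounded data, vacuum included. That theorem is restricted to the isothermal gas and the linear drag, and does not assert uniqueness. The existence of traces along the particle is proved in Appendix A.

## 2 Definition of the solutions

We assume throughout that

* $p\in C^2(0,\infty)$, $p'=c^2>0$, $(\rho c)'>0$, $p(0^+)=0$ and $p(\infty)=\infty$;
* $D$ is continuous on $(0,\infty)\times\mathbb R$, and $\alpha D(\rho,\alpha)>0$ for $\alpha\ne0$.

The first assumption implies that $\rho c(\rho)$ increases from $0$ to $\infty$. States are written $U=(\rho,\alpha)$, and the vacuum is $(0,0)$.

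### 2.1 The germ

Let $\Pi(\rho,\alpha)=\alpha^2/\rho+p(\rho)$ be the momentum flux, so that $\partial_\rho\Pi=c^2-w^2$. For $\alpha>0$, let $\rho_*(\alpha)$ be the sonic density, defined by $\rho c(\rho)=\alpha$. A density is *subsonic* if $\rho\ge\rho_*$ and *supersonic* if $\rho<\rho_*$. We write $\tilde\rho$ for the density on the other side of $\rho_*$ with the same value of $\Pi$, with $\tilde\rho_*=\rho_*$. We set

$$F_\alpha(\rho)=\int_{\rho_*(\alpha)}^\rho\frac{\partial_\rho\Pi(r,\alpha)}{D(r,\alpha)}\,dr .$$

Both $\Pi$ and $F_\alpha$ decrease on $(0,\rho_*]$ and increase on $[\rho_*,\infty)$.

In a steady flow through a thickened particle, $F_\alpha$ drops by a total of $1$ along the smooth parts. The flow may also contain one shock, from a supersonic to a subsonic state. This gives the definition of [1, Section 2.2], in which the shock may sit at either end of the particle.

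**Definition 2.1.** The germ $\mathcal G_D$ consists of pairs $((\rho_-,\alpha),(\rho_+,\alpha))$. For $\alpha=0$ the condition is $\rho_-=\rho_+\ge0$. For $\alpha>0$ the pair must be of one of the following types:

* *subsonic:* $\rho_*\le\rho_+<\rho_-$ and $F_\alpha(\rho_-)-F_\alpha(\rho_+)=1$;
* *supersonic:* $\rho_-<\rho_+<\rho_*$ and $F_\alpha(\rho_-)-F_\alpha(\rho_+)=1$;
* *transonic:* $\rho_-<\rho_*\le\rho_+$ and, for some $r\in[\rho_+,\tilde\rho_-]$,
$$F_\alpha(\rho_-)-F_\alpha(\tilde r)+F_\alpha(r)-F_\alpha(\rho_+)=1 .$$

The case $\alpha<0$ is obtained by the reflection $x\mapsto-x$, which replaces $D$ by $\check D(\rho,\alpha)=-D(\rho,-\alpha)$.

For each of the three types, $\Pi(U_-)>\Pi(U_+)$.

### 2.2 Solutions

**Definition 2.2.** Let $h(t)=vt$, and let the initial data be $U_L$ for $x<0$ and $U_R$ for $x>0$, with $\rho_L,\rho_R>0$. A solution of the Riemann problem is a self-similar function whose traces $(U_-,U_+)$ on $x=vt$ belong to $\mathcal G_D$. On each side of this line it must be the restriction of a classical Riemann solution, made of Lax shocks, rarefactions and possibly vacuum.

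Such a solution is determined by its traces.

For the coupled isothermal problem we use the energy pair $E=\frac12\rho u^2+c^2\rho\log\rho$, $G=u(E+c^2\rho)$.

**Definition 2.3.** An entropy solution of (1.1) consists of $h\in W^{2,\infty}_{loc}([0,\infty))$, with $h(0)=0$ and $h'(0)=v_0$, and of $(\rho,\rho u)$, bounded on each strip $[0,T]\times\mathbb R$, with the following properties.

1. The Euler equations and the initial condition hold weakly on each side of $x=h(t)$.
2. For every test function $\Phi\ge0$,
$$\iint(E\partial_t\Phi+G\partial_x\Phi)+\int\frac m2h'^2\frac{d}{dt}\Phi(t,h(t))\,dt+\int E|_{t=0}\,\Phi(0,x)\,dx+\frac m2v_0^2\,\Phi(0,0)\ge0 .$$
3. There are traces $U_\pm(t)$, in the sense that for every $T$
$$\lim_{\delta\to0}\frac1\delta\int_0^T\!\!\int_0^\delta|U(t,h(t)\pm y)-U_\pm(t)|\,dy\,dt=0,$$
and $(U_-(t),U_+(t))\in\mathcal G_D$ for almost every $t$.
4. $mh''=\Pi(U_-)-\Pi(U_+)$ almost everywhere.

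This is the definition of [1, Section 2.3], except that vacuum is allowed and the bounds are local in time. The entropies admitted there are multiples of $E$ up to affine terms.

## 3 Riemann problem for a particle with constant velocity

By Galilean invariance we take $v=0$. We introduce two conditions on $D$, for pairs of the germ with $\alpha>0$.

**(C1)** For every subsonic pair and every $\beta\in(0,\alpha)$,
$$F_\beta(\rho'(\beta))-F_\beta(\rho_+)\ge1,$$
where $\rho'(\beta)$ is the subsonic solution of $\Pi(\rho',\beta)=\Pi(\rho_-,\alpha)$.

**(C2)** For every transonic pair,
$$F_\alpha(\rho_-)-F_\alpha(\tilde\rho_+)\le1\le F_\alpha(\tilde\rho_-)-F_\alpha(\rho_+).$$

Condition (C1) says that, at fixed inlet momentum flux, lowering the mass flux does not lower the outlet density. Condition (C2) compares an internal shock with a shock at either end of the particle.

**Theorem 3.1.** *The Riemann problem has a solution for all $U_L$, $U_R$ and $v$. The solution is unique for all these data if and only if both $D$ and $\check D$ satisfy (C1) and (C2).*

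**Corollary 3.2.** *Let $D$ be $C^1$ on $\{\alpha\neq0\}$. Uniqueness holds for all data and all the drags $\lambda D$, $\lambda>0$, if and only if $D$ and $\check D$ satisfy, for all $\alpha>0$,*

$$\frac{2\alpha}{\rho_+D(\rho_+,\alpha)}+\int_{\rho_+}^{\rho_-}\frac{(c^2-w^2)\,\partial_\alpha D-2w\,\partial_\rho D}{D^2}\,d\rho\ge0\qquad(\rho_*\le\rho_+<\rho_-),\tag{3.1}$$

$$D(\tilde\rho,\alpha)\le D(\rho,\alpha)\qquad(\rho<\rho_*).\tag{3.2}$$

*If $F_\alpha(0^+)=\infty$, then (3.2) is already necessary for uniqueness with the single drag $D$.*

Under the hypotheses of [1, Theorem 3.1], inequality (3.2) holds and every term of (3.1) is nonnegative. That theorem therefore extends to all our pressure laws.

### 3.1 Accessible states

We use the classical wave curves [9]. Set

$$f(\rho,\rho_0)=\begin{cases}\int_{\rho_0}^\rho c(r)r^{-1}dr&\text{if }\rho\le\rho_0,\\ \sqrt{(p(\rho)-p(\rho_0))(\rho_0^{-1}-\rho^{-1})}&\text{if }\rho\ge\rho_0 .\end{cases}$$

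The 1-waves issued from $U_L$ end on the curve $w=\phi_L(\rho):=w_L-f(\rho,\rho_L)$. The 2-waves ending at $U_R$ start on the curve $w=\phi_R(\rho):=w_R+f(\rho,\rho_R)$.

Let $a_0$ and $b_0$ be the zeros of $\phi_L$ and $\phi_R$, taken equal to $0$ when there is no zero. These are the densities produced by a solid wall. The only possible traces with $\alpha=0$ are $(a_0,0)$ on the left and $(b_0,0)$ on the right.

**Lemma 3.3.** *If $a_0=0$, no left trace has $\alpha>0$. If $a_0>0$, there are $d>0$ and a continuous subsonic density $a(\alpha)$, $0\le\alpha\le d$, such that $a(0)=a_0$ and $A(\alpha):=\Pi(a(\alpha),\alpha)$ is strictly decreasing. The left traces with $\alpha>0$ are the states $(a(\alpha),\alpha)$, $0<\alpha<d$, and one state with $\alpha=d$:*

* *if $w_L>c(\rho_L)$, this state is $U_L$, and $a(d)=\tilde\rho_L$, $A'(d)=0$;*
* *otherwise it is $(a(d),d)$, and $a(d)=\rho_*(d)$.*

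*Proof.* To the right of a 2-wave of nonpositive speed, $w+c\le0$. A left trace with $\alpha>0$ is therefore reached by a 1-wave alone, possibly trivial. This settles the case $a_0=0$.

Parametrize the 1-curve by $\rho$. On its rarefaction part, $\alpha'=w-c$ is decreasing and $\Pi'=(w-c)^2$. On its shock part, the speed $\sigma$ satisfies $\sigma'<0$ and

$$\alpha-\alpha_L=\sigma(\rho-\rho_L),\qquad \Pi-\Pi_L=\sigma^2(\rho-\rho_L).$$

Hence $\alpha'<0<\Pi'$ wherever the wave has negative speed, and the end state is then subsonic. At a stationary shock, $\alpha'<0=\Pi'$.

If $w_L>c(\rho_L)$, the waves of negative speed are the shocks with $\rho>\tilde\rho_L$. Otherwise they are the waves ending beyond the sonic point of the rarefaction curve. This point exists because $\rho\phi_L(\rho)$ is positive for small $\rho$ and tends to $0$ with $\rho$. In both cases we invert $\rho\mapsto\alpha$ to obtain $a$. ∎

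For $\alpha>0$, let $b(\alpha)$ be the unique root of $\rho\phi_R(\rho)=\alpha$, and let $B=\max(b,\rho_*)$. The function $B$ is continuous and strictly increasing, and $B(0^+)=b_0$.

**Lemma 3.4.** *The right traces with mass flux $\alpha>0$ are the density $B(\alpha)$ and the densities $\rho<\widetilde{B(\alpha)}$.*

*Proof.* Consider the classical Riemann problem between $(\rho,\alpha)$ and $U_R$, with middle density $\rho_m$. Its 2-wave moves to the right if its 1-wave does or is trivial.

If $\rho>\rho_*$, the 1-wave must be trivial, so $\rho=b(\alpha)$. If $\rho=\rho_*$, we need $\rho_m\le\rho_*$, that is, $b(\alpha)\le\rho_*$. If $\rho<\rho_*$, we need $\rho_m<\tilde\rho$. The 1-curve is decreasing and contains $(\tilde\rho,\alpha)$, so this means $\phi_R(\tilde\rho)>\alpha/\tilde\rho$, that is, $\tilde\rho>b(\alpha)$. ∎

### 3.2 Existence and uniqueness

If a solution has $\alpha>0$, the two lemmas give

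$$p(a_0)=A(0)>\Pi(U_-)>\Pi(U_+)\ge\Pi(B(\alpha),\alpha)>p(b_0).$$

By symmetry, every solution has a flux $\alpha$ of the same sign as $a_0-b_0$. If $a_0=b_0$, the wall solution is thus the unique solution. By reflection we may now assume $a_0>b_0$.

Define

$$\Delta(\alpha)=F_\alpha(a(\alpha))-F_\alpha(B(\alpha)),\qquad 0<\alpha\le d .$$

This function is continuous. It tends to $+\infty$ as $\alpha\to0$, because $D(\cdot,\alpha)\to0$ uniformly on compact subsets of $(b_0,a_0)$.

When $w_L>c(\rho_L)$ and $B(d)\le\tilde\rho_L$, define also

$$\Lambda(r)=F_d(\rho_L)-F_d(\tilde r)+F_d(r)-F_d(B(d)),\qquad B(d)\le r\le\tilde\rho_L .$$

Note that $\Lambda(\tilde\rho_L)=\Delta(d)$. Comparing Lemmas 3.3 and 3.4 with Definition 2.1 gives the complete list of solutions:

* **(S1)** one subsonic solution for each root of $\Delta=1$ in $(0,d)$;
* **(S2)** one supersonic solution if $\Lambda$ is defined and $\Lambda(B(d))>1$;
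* **(S3)** one transonic solution, with traces $U_L$ and $(B(d),d)$, if $\Lambda$ is defined and takes the value $1$.

*Proof of existence.* If $\Delta(d)<1$, there is a solution (S1). If $\Delta(d)\ge1$, then $a(d)>B(d)\ge\rho_*(d)$, so $U_L$ is supersonic and $\Lambda$ is defined. Either $\Lambda(B(d))>1$, which gives (S2), or $\Lambda$ takes the value $1$, which gives (S3). ∎

*Proof of uniqueness under (C1) and (C2).* Suppose that $\Delta(\alpha)\ge1$. Then $a(\alpha)$ forms a subsonic pair with some $\rho_+\ge B(\alpha)$. For $\beta<\alpha$ we have $A(\beta)>A(\alpha)$, hence $a(\beta)>\rho'(\beta)$. We also have $B(\beta)<\rho_+$. By (C1),

$$\Delta(\beta)>F_\beta(\rho'(\beta))-F_\beta(\rho_+)\ge1 .$$

So there is at most one solution (S1), and there is none if $\Delta(d)\ge1$.

If (S3) occurs, (C2) gives $\Lambda(B(d))\le1\le\Delta(d)$, which excludes (S1) and (S2). If (S1) and (S2) both occurred, we would have $\Lambda(\tilde\rho_L)<1<\Lambda(B(d))$. Then (S3) would occur, a contradiction. ∎

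### 3.3 Loss of uniqueness when (C1) or (C2) fails

Suppose that a transonic pair violates (C2), and take it as initial data. It is itself a stationary solution, of type (S3). If the first inequality of (C2) fails, there is also a solution (S2). If the second fails, then $\Delta(d)<1$ and there is also a solution (S1).

Suppose now that (C1) fails for a subsonic pair and some $\beta_1<\alpha$. Increasing $\rho_-$ slightly, we may assume $\rho_+>\rho_*(\alpha)$. Put $P=\Pi(\rho_-,\alpha)$. For $\beta\in[\beta_1,\alpha]$, define the subsonic density $R(\beta)$ by

$$F_\beta(R(\beta))=\max\{F_\beta(\rho'(\beta))-1,\,0\}.$$

The function $R$ is continuous, and $R(\beta_1)<\rho_+=R(\alpha)$. Choose $\kappa>0$ such that

$$\kappa(\alpha-\beta_1)<\rho_+-\max\{R(\beta_1),\rho_*(\alpha)\},$$

and let $d$ maximize $R(\beta)-\kappa\beta$ on $[\beta_1,\alpha]$. Then $R(d)>\max\{R(\beta_1),\rho_*(\alpha)\}$. Consequently $d>\beta_1$, $R(d)>\rho_*(d)$, and

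$$R(d-s)\le R(d)-\kappa s\quad\text{for small }s>0.$$

Take for $U_L$ the supersonic state with mass flux $d$ and momentum flux $P$. By Lemma 3.3, $A(d-s)=P+o(s)$.

Take $\rho_R<R(d)$ and $w_R=d/R(d)-f(R(d),\rho_R)$, so that $B(d)=b(d)=R(d)$. As $\rho_R\to0$ we have $\partial_\rho f(R(d),\rho_R)\to\infty$, hence $b'(d)\to0$. Fix $\rho_R$ such that $b'(d)<\kappa/2$. Then $B(d-s)\ge R(d-s)+\kappa s/2$ for small $s$.

At fixed mass flux, $dF=d\Pi/D$, and $\partial_\rho F$ is bounded below by a positive constant near $(R(d),d)$. Hence, for some $k>0$,

$$\Delta(d)=1,\qquad\Delta(d-s)\le1+o(s)-ks<1 .$$

The equality gives a solution (S3), and the inequality gives a solution (S1). This completes the proof of Theorem 3.1. ∎

### 3.4 Explicit conditions and examples

*Proof of Corollary 3.2.* Any triple with $\rho_*(\alpha)\le\rho_+<\rho_-$ is a subsonic pair for exactly one drag $\lambda D$. So (C1) holds for all $\lambda$ if and only if all the functions $\beta\mapsto F_\beta(\rho'(\beta))-F_\beta(\rho_+)$ are nonincreasing. The derivative at $\beta=\alpha$ is

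$$-\frac{2w_-}{D(\rho_-,\alpha)}-\int_{\rho_+}^{\rho_-}\Big(\frac{2w}{\rho D}+\frac{(c^2-w^2)\partial_\alpha D}{D^2}\Big)d\rho .$$

Since $\partial_\rho(w/D)=-w/(\rho D)-w\,\partial_\rho D/D^2$, this is the opposite of the left side of (3.1).

Next, for $r>\rho_*$,

$$\frac{d}{dr}\big(F_\alpha(r)-F_\alpha(\tilde r)\big)=\partial_\rho\Pi(r,\alpha)\Big(\frac1{D(r,\alpha)}-\frac1{D(\tilde r,\alpha)}\Big).$$

Under (3.2) this is nonnegative, which gives (C2) for every $\lambda D$.

If (3.2) fails, there are $\rho_*<r_1<r_2$ such that

$$\theta:=F_\alpha(r_2)-F_\alpha(r_1)<\min\{1,\;F_\alpha(\tilde r_2)-F_\alpha(\tilde r_1)\}.$$

The pair $(\tilde r_2,r_1)$ is transonic for the drag $\theta D$ and violates (C2). If $F_\alpha(0^+)=\infty$, choose $\rho_-<\tilde r_2$ with $F_\alpha(\rho_-)-F_\alpha(\tilde r_2)=1-\theta$. Then $(\rho_-,r_1)$ violates (C2) for $D$ itself. ∎

**Example 3.5.** Let $D=\lambda\rho^n|w|^{k-1}w$, with $\lambda,k>0$ and $n\in\mathbb R$. For every pressure law, uniqueness holds if and only if $n\le k$. Indeed, for $n\le k$ both (3.1) and (3.2) hold. For $n>k$, (3.2) fails and $F_\alpha(0^+)=\infty$.

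**Example 3.6.** If $D$ depends only on $\alpha$, then (C2) always holds, and (C1) reads $D(\beta)-D(\alpha)\le(\alpha^2-\beta^2)/\rho_+$. Letting $\rho_+\to\infty$, we see that uniqueness holds if and only if $D$ is nondecreasing. Choosing $D(\alpha)=A(\alpha)-\Pi(B(\alpha),\alpha)$ on an interval produces a continuum of solutions.

**Example 3.7.** For $p=c^2\rho$ and $D=\rho g(w)$ with $g$ odd and $C^1$, the integral in (3.1) is explicit. The two conditions become

$$\frac{g(w_-)}{c^2+w_-^2}\le\frac{g(w_+)}{c^2-w_+^2}\quad(0<w_-<w_+<c),\qquad \frac{g(c^2/w)}{c^2/w}\le\frac{g(w)}{w}\quad(w>c).$$

They hold for any uniformly small downward perturbation of $g(w)=w$ supported in a compact part of $(0,c)$, extended oddly. Uniqueness therefore requires neither of the monotonicity hypotheses of [1].

## 4 Cauchy problem for a freely moving particle

**Theorem 4.1.** *Let $p=c^2\rho$ and $D=\lambda\alpha$, with $\lambda,m>0$ and $v_0\in\mathbb R$. Let $\rho_0\ge0$ and $u_0$ be measurable, with $\rho_0e^{|u_0|/c}$ bounded. Then (1.1) has a global entropy solution, and $\rho e^{|u|/c}$ is bounded on each strip $[0,T]\times\mathbb R$.*

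The hypothesis covers all bounded $\rho_0$ and $u_0$, in particular all Riemann data. We scale so that $c=1$, and fix $K_0\ge1$ with $\rho_0e^{|u_0|}\le K_0$.

### 4.1 Two results on the isothermal Euler equations

For $|\xi|<1$ and $k=(1-\xi^2)^{-1}$, the functions

$$\eta_\xi=\rho^ke^{k\xi w},\qquad Q_\xi=(w+\xi)\eta_\xi$$

form a convex entropy pair. These functions, and $w\,\partial_w\eta_\xi$, vanish at vacuum and are continuous on the compact set of states $\{\rho e^{|w|}\le K\}$.

Huang and Wang [12] proved the following; see also [8, Theorem 2.2]. A sequence with values in this set is relatively compact in $L^1_{loc}$ if, for each $\xi$, $\partial_t\eta_\xi+\partial_yQ_\xi$ is relatively compact in $H^{-1}_{loc}$. Combined with Murat's lemma [15], this gives the next statement.

**Lemma 4.2.** *Suppose that $\rho_ne^{|w_n|}\le K$ and that, for each $\xi$, $\partial_t\eta_\xi(U_n)+\partial_yQ_\xi(U_n)$ is bounded above by a sequence bounded in $L^1_{loc}$. Then $(U_n)$ is relatively compact in $L^1_{loc}$.*

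For two states whose classical Riemann problem has middle density $\rho_m$, put $\ell(U,U')=|\log(\rho_m/\rho)|+|\log(\rho_m/\rho')|$. For a right-continuous function $U$, let $N(U)$ be the supremum of $\sum\ell(U(y_i),U(y_{i+1}))$ over increasing finite sequences. We use Nishida's theorem [16] in the following form; see [17] for Eulerian coordinates.

**Theorem 4.3.** *If $(\log\rho,w)$ initially has bounded variation and is constant near $\pm\infty$, the Euler equations have a global solution with the same properties and the same far-field states. It satisfies all convex entropy inequalities, and $N$ and $\sup\rho e^{|w|}$ never exceed their initial values. It is Lipschitz in time with values in $L^1_{loc}$, with a constant controlled by $N$ and the far-field states.*

### 4.2 The thick particle

For $0<\varepsilon<1$, let $H(y)=\min(1,y_+/\varepsilon)$ and $\omega=H'$. In the variable $y=x-h(t)$ we consider

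$$\partial_t\rho+\partial_y\alpha=0,\qquad\partial_t\alpha+\partial_y\Pi=-\rho(\lambda\omega w+h''),\qquad mh''=\lambda\int\alpha\omega\,dy,\tag{4.1}$$

together with the inequalities

$$\partial_t\eta+\partial_yQ\le-(\lambda\omega w+h'')\,\partial_w\eta\tag{4.2}$$

for convex entropies. The initial data are approximated in $L^1_{loc}$ by step functions with finitely many jumps, positive density, and $\rho e^{|u|}\le K_0$.

**Proposition 4.4.** *Problem (4.1)–(4.2) has a solution on $[0,1/\varepsilon]$. For each $T$, the functions $\rho e^{|w|}$ and $h''$ are bounded for $t\le T$, uniformly in $\varepsilon\le 1/T$.*

*Proof. Step 1: a truncated problem.* Replace the last equation of (4.1) by $h''=\gamma$, where $\gamma$ is the projection of $\frac\lambda m\int\alpha\omega$ on $[-M,M]$. As in [17], we use fractional steps. We apply Theorem 4.3 during a time $\Delta t$. We then replace $w$ by $e^{-\lambda\omega\Delta t}w-\gamma\Delta t$, and $h'$ by $h'+\gamma\Delta t$.

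The middle density satisfies

$$w-w'=g(\log(\rho_m/\rho))+g(\log(\rho_m/\rho')),$$

where $g(s)=s$ for $s\le0$ and $g(s)=2\sinh(s/2)$ for $s\ge0$. Thus $\log\rho_m$ is an increasing $\frac12$-Lipschitz function of $w-w'$, and $\rho_m$ lies between $\rho$ and $\rho'$ when $w=w'$. It follows that $\ell$ is 1-Lipschitz in $w-w'$, and does not increase when $w-w'$ is multiplied by a factor in $[0,1]$.

A source step therefore increases $N$ by at most $2\lambda\varepsilon^{-1}\Delta t\sup|w|$. It increases $\log\sup\rho e^{|w|}$ by at most $|\gamma|\Delta t$. Since $N$ bounds the variation of $\log\rho$, we have $\sup|w|\le C+N$ on bounded time intervals.

Gronwall's lemma now bounds $N$, hence the variation of $(\log\rho,w)$, uniformly in $\Delta t$. By Helly's theorem and the Lipschitz estimate in time, a subsequence converges in $L^1_{loc}$, locally uniformly in $t$. The limit solves the truncated problem, satisfies (4.2), and obeys

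$$\rho e^{|w|}\le K_0e^{|v_0|+I(t)},\qquad I(t)=\int_0^t|h''| .\tag{4.3}$$

*Step 2: an energy bound.* Fix $T$ and $L\ge1$. Suppose that $t_1\le T$, that $I(t_1)\le L$, and that the truncation is inactive on $[0,t_1]$. Below, constants and $o(L)$ terms depend only on $T,K_0,v_0,m,\lambda$.

Put $q=\rho u$, $e=E-\rho+2\ge1$ and $G_e=G-q=uE$. In the original variables, (4.1) and (4.2) give

$$\partial_te+\partial_xG_e\le-\lambda\alpha u\,\omega,\qquad\frac{d}{dt}\frac{mh'^2}2=\lambda\int\alpha h'\omega .\tag{4.4}$$

The total source is $-\lambda\int\rho w^2\omega\le0$.

By (4.3), $\rho e^{|u|}\le e^{C_1L}$. If $|u|\le2C_1L$, then $|G_e|\le CLe$. Otherwise $\rho\le e^{-|u|/2}$ and $|G_e|\le C$.

Use the weight $\varphi(x)=\min(1,\exp(1-|x|/L'))$, with $L'=T|v_0|+(T+2)L$. It satisfies $|\varphi'|\le\varphi/L$, and equals $1$ when $y$ belongs to $J=[0,1+L^{3/4}]$. Gronwall's lemma gives

$$\int_Je\,dy+h'^2\le CL\qquad\text{on }[0,t_1].$$

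For every $\theta>0$ we have $\rho+|q|\le\theta e+C_\theta$. Hence

$$\int_J(\rho+|q|)\,dy=o(L)\qquad\text{as }L\to\infty.\tag{4.5}$$

*Step 3: the momentum flux through the particle.* The momentum equation reads

$$\partial_tq+\partial_y(qw+\rho)=-\lambda\alpha\omega,\qquad qw+\rho=\Pi+h'\alpha.$$

Test it with $\Psi(y)=H(y)-\min(1,L^{-3/4}(y-1)_+)$, which is supported in $J$. With brackets denoting increments between $0$ and $t_1$, we get

$$\iint\Pi\omega+\frac m{2\lambda}[h'^2]=\Big[\int q\Psi\Big]+L^{-3/4}\int_0^{t_1}\!\!\int_1^{1+L^{3/4}}(qw+\rho)+\lambda\iint\alpha H\omega .$$

The first term on the right is $o(L)$ by (4.5). The second is $O(L^{3/4})$, because $|qw|\le\rho u^2+|h'||q|$. For the third, the mass equation gives

$$\lambda\iint\alpha H\omega=\frac m2[h']+\frac\lambda2\Big[\int\rho(H^2-H)\Big]=o(L).$$

Since $|\alpha|\le\Pi/2$, we obtain

$$I(t_1)\le\frac\lambda{2m}\iint\Pi\omega=o(L).$$

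Fix $L$ so large that the right side is at most $L/2$. By continuity, $I<L$ as long as $t\le T$ and the truncation is inactive. During that time, (4.3) bounds $\frac\lambda m|\int\alpha\omega|$ by a constant independent of $\varepsilon$ and $M$. If $M$ exceeds this constant, then by continuity again the truncation is never active on $[0,T]$.

We choose $M$ in this way for $T=1/\varepsilon$. The estimate for each smaller $T$ then gives the uniform bounds. ∎

### 4.3 Passing to the limit

For $\eta=\eta_\xi$, the right side of (4.2) is bounded in $L^1_{loc}$ uniformly in $\varepsilon$. By Lemma 4.2, along a subsequence, $U^\varepsilon\to U$ almost everywhere, $h_\varepsilon\to h$ in $C^1_{loc}$, and $h_\varepsilon''\to h''$ weakly-$*$. The limit satisfies

$$\partial_t\rho+\partial_y\alpha=0,\qquad\partial_t\alpha+\partial_y\Pi=-mh''\delta_0-\rho h'',$$

with the prescribed initial data. This gives item 1 of Definition 2.3.

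For item 2, test the two relations (4.4) with $\Phi(t,x)$ and $\Phi(t,h_\varepsilon(t))$ respectively. The sources add up to $-\lambda\iint\rho w^2\omega\Phi+O(\varepsilon)$. We pass to the limit and use the conservation of mass to replace $e$ by $E$.

On each side of $y=0$, $\partial_t\eta_\xi+\partial_yQ_\xi$ is bounded above. The traces $U_\pm$ therefore exist by Proposition A.1 and its mirror image. The jump relations give $\alpha_-=\alpha_+=:\alpha$ and $\Pi(U_-)-\Pi(U_+)=mh''$, which is item 4.

Finally, let $\varphi(t)$ be a test function, and let $\zeta(y)$ be a cut-off equal to $1$ near $0$. The mass equation gives

$$\frac m\lambda\int h_\varepsilon''\varphi=\iint(\rho^\varepsilon\varphi'\zeta+\alpha^\varepsilon\varphi\zeta')(1-H)\longrightarrow\iint_{y<0}(\rho\varphi'\zeta+\alpha\varphi\zeta')=\int\alpha_-\varphi .$$

Thus, for almost every $t$,

$$\Pi(U_-)-\Pi(U_+)=\lambda\alpha .\tag{4.6}$$

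### 4.4 The traces belong to the germ

If $\alpha=0$, (4.6) gives $\rho_-=\rho_+$. By symmetry it remains to treat $\alpha>0$. Here $F_\alpha=(\Pi-2\alpha)/(\lambda\alpha)$, so a pair satisfying (4.6) is in the germ unless $w_-<1<w_+$. We exclude this case with entropies that vary across the particle, in the spirit of the adapted entropies for scalar laws [4].

Fix $Y>2+\lambda$ and $2^{-1/2}<\xi<1$. For $\theta\in[0,1]$, let $\bar w(\theta)\in(0,\xi)$ be the smaller root of

$$\bar w+(2\xi^2-1)/\bar w=Y-\lambda\theta.$$

Then $(2\xi^2-1-\bar w^2)\bar w'=\lambda\bar w^2$. Define $\kappa_\pm(\theta)>0$ by

$$\frac{\kappa_\pm'}{\kappa_\pm}=\frac{\lambda k\xi\bar w}{\xi\pm\bar w},\qquad\kappa_\pm(0)=(\xi\pm\bar w(0))e^{\mp k\xi\bar w(0)} .$$

The two functions $\kappa_\pm e^{\pm k\xi\bar w}/(\xi\pm\bar w)$ equal $1$ at $\theta=0$. Their logarithmic derivatives differ by

$$\frac{2k\xi}{\xi^2-\bar w^2}\big((2\xi^2-1-\bar w^2)\bar w'-\lambda\bar w^2\big)=0 .$$

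They therefore coincide, and we call their common value $\mu(\theta)$.

Set $\eta^\theta=\kappa_+\eta_\xi+\kappa_-\eta_{-\xi}$, $Q^\theta=\kappa_+Q_\xi+\kappa_-Q_{-\xi}$ and $Z=k\xi(w-\bar w)$. A direct computation gives

$$Q^\theta=\mu\rho^k\big((\xi+\bar w)(w+\xi)e^{Z}+(\xi-\bar w)(w-\xi)e^{-Z}\big),\tag{4.7}$$

$$\partial_\theta Q^\theta-\lambda w\,\partial_w\eta^\theta=-2\lambda\mu\rho^kZ\sinh Z\le0 .$$

Taking $\theta=H(y)$ and using (4.2), we see that $\partial_t\eta^H+\partial_yQ^H$ is bounded above uniformly in $\varepsilon$. In the limit, for almost every $t$ and all rational $Y$ and $\xi$,

$$Q^1(U_+)\le Q^0(U_-).\tag{4.8}$$

Suppose that $0<w_-<1<w_+$ at such a time. By (4.6),

$$w_-+1/w_-=\lambda+w_++1/w_+>\lambda+2.$$

Choose a rational $Y$ strictly between $\lambda+2$ and $w_-+1/w_-$. As $\xi\to1$, we have $k\to\infty$, and $\bar w(0)$ tends to a limit in $(w_-,1)$. For $\xi$ close to $1$, (4.7) then gives $Q^0(U_-)<0<Q^1(U_+)$. This contradicts (4.8) and proves Theorem 4.1. ∎

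**Remark 4.5.** The linearity of $D$ is used in particular to identify the force from the weak limit of the mass flux. We have not proved global existence for nonlinear drags.

## Appendix A Existence of traces in the presence of vacuum

The blow-up method for traces goes back to Vasseur [19], and Golding [10] applied it to the gas with $\gamma=3$. Talamini [18] recently obtained traces for bounded entropy solutions of strictly hyperbolic, genuinely nonlinear $2\times2$ systems, by means of a half-space Liouville theorem. Our solutions may reach vacuum, where the characteristic speeds are unbounded. We follow the same scheme and prove the Liouville theorem needed here directly.

**Proposition A.1.** *Let $\rho e^{|w|}$ be bounded on $(0,T)\times(0,1)$, and suppose that $\partial_t\eta_\xi+\partial_yQ_\xi\le C_\xi$ for each $|\xi|<1$. Then $U$ has a trace on $y=0$ in the sense of Definition 2.3.*

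Call a bounded pair $(\eta,Q)$ on $\{t\in\mathbb R,\ y>0\}$ *conserved* if, for some constant $j$,

$$\iint(\eta\,\partial_t\varphi+Q\,\partial_y\varphi)+j\int\varphi(t,0)\,dt=0$$

for all compactly supported Lipschitz $\varphi$. Equivalently, the double integral vanishes whenever $\int\varphi(t,0)\,dt=0$. This property is linear and is stable under bounded pointwise limits.

**Lemma A.2.** *If $\rho e^{|w|}$ is bounded on the half-plane and all the pairs $(\eta_\xi,Q_\xi)$ are conserved, then $U$ is constant.*

*Proof.* We may assume that $\Omega=\{\rho>0\}$ has positive measure. All pairs below are set to zero outside $\Omega$. Put

$$r=-\tfrac14(\log\rho+w),\qquad s=-\tfrac14(\log\rho-w),\qquad\text{so that } w=2(s-r).$$

Multiplying $\rho$ by a constant, and if necessary changing $(t,w)$ into $(-t,-w)$, we arrange that $r,s\ge0$ and $\operatorname{ess\,inf}_\Omega r=0$.

*Step 1: two new conserved pairs.* With $\xi=(z+1)/(z-1)$,

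$$\eta_\xi=\exp\big((z-1)r+(z^{-1}-1)s\big),$$

and $|\xi|<1$ corresponds to $z<0$. As in [12], we use analytic continuation. It shows that $(\eta_\xi,Q_\xi)$ is conserved on the connected set $\{\operatorname{Re}z<1,\ \operatorname{Re}z^{-1}<1\}$. This set contains the unit circle except $z=1$.

On the circle, $|\eta_\xi|=e^{-(r+s)|z-1|^2/2}$. So $(z-1)^2(\eta_\xi,Q_\xi)$ is uniformly bounded there, and its Fourier coefficients are conserved.

Write $\eta_\xi=\sum_n\pi_nz^n$. Then $\pi_n=\mathbb P(X=n)$, where $X$ is the difference of independent Poisson variables with means $r$ and $s$. Set

$$\Gamma_n=(w+1)\pi_n+2\,\mathbb P(X>n),\qquad V_n=(\pi_n,\Gamma_n).$$

The coefficient of $z^{n+1}$ in $(z-1)(\eta_\xi,Q_\xi)$ is $V_n-V_{n+1}$. Hence the second differences of $V_n$ are conserved, and so is $V_n-2V_{n+i}+V_{n+2i}$ for each $i\ge1$.

Since $z\partial_z\eta_\xi=(rz-s/z)\eta_\xi$, we have

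$$|(n-r+s)\pi_n|\le\frac1\pi\int_0^\pi(r+s)\,\vartheta\,e^{-2(r+s)\vartheta^2/\pi^2}d\vartheta\le1 .$$

Therefore $|\Gamma_n|\le5+2n\pi_n$ for $n\ge0$. For fixed $n\geq0$, average $V_n-2V_{n+i}+V_{n+2i}$ over $M\le i<2M$. These averages are uniformly bounded, because $\sum\pi_n=1$, and they converge pointwise to $V_n$. Thus $V_0$ and $V_1$ are conserved.

*Step 2: positivity.* Where $w\ge0$, we have $\Gamma_n\ge\pi_n$. Where $w\le0$, that is $r\ge s$, we claim that $\Gamma_0\ge3/4$.

In this region $\pi_{-1}\le\pi_0$, as one sees by summing the inequalities

$$\frac{r^is^{i+1}}{i!(i+1)!}\le\frac12\Big(\frac{(rs)^i}{i!^2}+\frac{(rs)^{i+1}}{(i+1)!^2}\Big).$$

Moreover $\Gamma_0=1$ when $r=s$, and

$$\partial_r\Gamma_0=(w+1)(\pi_{-1}-\pi_0)\ge-(1-2(r-s))_+.$$

Integrating in $r$ proves the claim. Since $|\Gamma_1|\le7$, each of the two pairs $(\eta,Q)=V_0$ and $(\eta,Q)=V_0+V_1/14$ satisfies, on $\Omega$,

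$$Q\ge\eta/4>0,\qquad|(w+\xi)\eta-Q|\le C(1-\xi+r)\quad(|\xi|<1).\tag{A.1}$$

For the last inequality we used $\mathbb P(X>0)\le r$.

Let $\varphi_R=(R-t)_+(R+t/4-y)_+$ and $\chi_R=(R+t/4-y)_+\mathbf 1_{t<R}$. For any pair,

$$\eta\,\partial_t\varphi_R+Q\,\partial_y\varphi_R=-\eta\chi_R-(R-t)(Q-\eta/4)\mathbf 1_{\varphi_R>0}.\tag{A.2}$$

Testing with $\varphi_R$ shows that our two pairs have boundary flux $j>0$.

*Step 3: the limit $\xi\to1$.* Take $z=-\tau$ with $\tau\ge7$, and let $j_\tau$ be the boundary flux of $(\eta_\xi,Q_\xi)$. The quantity $Q_\xi-\eta_\xi/4$ is negative only where $r>1/4$, and it is at least $-e^{-\tau/4}$. By (A.2),

$$\iint\eta_\xi\chi_R\le C_Rj_\tau+C_R'e^{-\tau/4}.$$

Let $0<\sigma<1/4$. Since $\operatorname{ess\,inf}r=0$, for some $R$ the left side is at least $c_\sigma e^{-\sigma\tau}$. Hence $j_\tau\ge c'_\sigma e^{-\sigma\tau}$ for large $\tau$.

It follows that $\varrho_\tau=\eta_\xi/j_\tau$ is bounded in $L^1$ on bounded sets. Splitting into $r\le2\sigma$ and $r>2\sigma$, with $\sigma$ arbitrary, shows that $r\varrho_\tau\to0$ in $L^1$ on bounded sets.

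*Step 4: comparison of potentials.* A conserved pair with $j>0$ has a Lipschitz potential $\Theta$, defined by

$$\partial_t\Theta=Q/j,\qquad\partial_y\Theta=-\eta/j,\qquad\Theta(t,0)=t.$$

Let $\Theta_\tau$ be the potential of $(\eta_\xi,Q_\xi)$, and let $\Theta$ be that of either pair of Step 2. The difference $\psi=\Theta_\tau-\Theta$ vanishes on $y=0$ and satisfies

$$\eta\,\partial_t\psi+Q\,\partial_y\psi=\varrho_\tau\big((w+\xi)\eta-Q\big).$$

Test the conservation of $(\eta,Q)$ with $|\psi|\varphi_R$. By (A.1), (A.2) and Step 3,

$$\iint\eta|\psi|\chi_R\le C\iint(1-\xi+r)\varrho_\tau\varphi_R\longrightarrow0 .$$

So $\Theta_\tau\to\Theta$ locally in measure on $\Omega$, for both pairs. Their two potentials thus agree almost everywhere on $\Omega$, and so do their gradients. Hence $\pi_1/\pi_0$ is constant on $\Omega$.

Now $\pi_1\le r\pi_0$ and $\operatorname{ess\,inf}r=0$, so this constant is zero. Since $\pi_1>0$ whenever $r>0$, we conclude that $r=0$ on $\Omega$.

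*Step 5: the second invariant.* Put $s=\infty$ outside $\Omega$. With $\beta=1+1/\tau$, which ranges over $(1,\infty)$, we now have

$$(\eta_\xi,Q_\xi)=\beta\int_0^\infty e^{-\beta\sigma}\,(1,\,2\sigma-1)\,\mathbf 1_{s<\sigma}\,d\sigma .$$

By injectivity of the Laplace transform, $(1,2\sigma-1)\mathbf 1_{s<\sigma}$ is conserved for almost every $\sigma$. For $\sigma\ne1/2$, the function $\mathbf 1_{s<\sigma}$ then solves a transport equation with nonzero constant speed and constant boundary value. It is therefore constant, and so is $s$. ∎

*Proof of Proposition A.1.* The distribution $\nu_\xi=\partial_t\eta_\xi+\partial_yQ_\xi$ is bounded above and is the divergence of a bounded field. It is thus a finite measure, and the field has a weak normal trace $j_\xi\in L^\infty(0,T)$ on $y=0$ [7].

For almost every $t_0$, and all rational $\xi$, the point $t_0$ is a Lebesgue point of $j_\xi$, and the half-disc of radius $\delta$ centered at $(t_0,0)$ has $|\nu_\xi|$-measure $o(\delta)$ [3, Theorem 2.56]. Fix such a $t_0$.

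By Lemma 4.2, the functions $U(t_0+\delta t,\delta y)$ are relatively compact in $L^1$ on bounded sets as $\delta\to0$. For any limit, $(\eta_\xi,Q_\xi)$ is conserved with flux $j_\xi(t_0)$ when $\xi$ is rational. By continuity it is conserved for every $\xi$. By Lemma A.2, the limit is a constant state, with $Q_\xi=j_\xi(t_0)$ for rational $\xi$.

These values determine the state. They all vanish only at vacuum, and otherwise $(1-\xi^2)\log|Q_\xi|\to\log\rho\pm w$ as $\xi\to\pm1$. So the whole family converges to a single state $U_+(t_0)$.

Integrate this convergence in $t_0$. Dominated convergence and the continuity of translations in $L^1$ give $\delta^{-1}\int_0^T\int_0^\delta|U(t,y)-U_+(t)|\,dy\,dt\to0$. ∎
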